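# Behavioural models transportable across bias and signal class from an optimal number of measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct radial basis function models of a nonlinear device that are valid at every bias point and for every drive signal in its operating range. The data are $K$ output samples, with errors at most $\eta$, taken under $n$-tone drives of amplitude at most $r$ about one bias point. The device is stable and analytic, with $n$ hidden states, $p$ inputs and a minimal small-signal model. We prove that the worst-case prediction error is at most $Ce^{-cL}$, where $L=\min\{K^{1/(n+p)},\ln\eta/\ln r\}$. No method improves on this except in the constants, even if it chooses arbitrary waveforms of amplitude $r$ adaptively. The model is found by a short sequence of linear programmes.

## I. Introduction

A behavioural model is *transportable* when it remains accurate away from the conditions under which it was fitted. Walker, Brown and Tufillaro [1] obtained transportability across bias by making the weights of a radial basis model polynomial in the bias voltages. Their model had no memory, their evidence was numerical, and the same amplitude modulated (AM) drive served for training and testing. They left transportability across signal class open. In this letter we obtain both kinds of transportability with a proved error bound, and we show that the bound has the best possible order.

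Later device models added memory and richer excitations [2–4], and their transportability is assessed by testing. On the theoretical side, systems with fading memory can be approximated uniformly [5]. Finitely parametrised families can be identified from finitely many experiments [6], and finite-sample bounds are known for their parameters [7,8]. Quadratic state-space models can be inferred from input–output measurements [9]. For general nonlinear systems, Hanson, Raginsky and Sontag [10] bound the error on a finite time interval, averaged over the distribution of the training inputs.

The closest results concern extrapolation. Demanet and Townsend [11] found the optimal fractional power of the noise for extrapolating an analytic function of one variable. Adcock, Brugiapaglia and Wang [12] extrapolate holomorphic operators beyond their training distribution at algebraic rates, and algebraic minimax rates for such operators are given in [13]. Those operator classes differ from ours, since they do not assume a finite hidden state. We know of no earlier matching upper and lower bounds for a nonparametric system with hidden states, uniform over all drives and all times.

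We consider a device

$$\dot x=f(x,u),\qquad y=h(x,u),\qquad g=(f,h).\tag{1}$$

The state $x\in\mathbb R^n$ is not measured. The input $u\in\mathbb R^p$ includes the bias, and $y$ is scalar. All variables are taken relative to one dc operating point. We assume $n,p\ge1$, put $q=n+p$, and write $|\cdot|$ for the maximum norm.

Fix compact convex sets $\mathcal X\ni0$ and $U\supset[-1,1]^p$, and positive constants $M,\rho,\lambda,\gamma$. A *drive* is any measurable $u:\mathbb R\to U$. The device is *admissible* if the following hold.

- **(A1)** $g(0)=0$, and $g$ extends holomorphically, with $|g|\le M$, to the complex $\rho$-neighbourhood of $\mathcal X\times U$.
- **(A2)** For every drive, $\mathcal X$ is forward invariant. Along every trajectory in $\mathcal X$, the transition matrix of $\dot\xi=f_x\xi$ satisfies $\|\Phi(t,\tau)\|\le Me^{-\lambda(t-\tau)}$ for $t\ge\tau$.
- **(A3)** For the small-signal model $\dot x=Ax+Bu$, $y=Hx+Ju$ at the origin, the Hankel matrix $[HA^{i+j}B]_{0\le i,j<n}$ has $n$-th singular value at least $\gamma$.

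Condition (A3) says that the small-signal model has order exactly $n$ at one bias point. No functional form is assumed for $f$ or $h$.

Let $y_g[u]$ be the steady-state output at time zero. The error of a model $\hat y$ is

$$\mathrm{Err}=\sup_{\text{drives }u}|\hat y[u]-y_g[u]|.$$

By time invariance, this covers all bias points, all waveforms and all times. A *measurement* returns the single number $y_g[u]$, with error at most $\eta$, for a chosen drive with $\sup|u|\le r$. Here $0\le\eta\le\frac12$ and $0<r\le\frac12$.

Our training drives are

$$u^a(t)=\frac1{2n+1}\Big[a^{0}+\sum_{j=1}^n\big(a^{2j-1}\cos\omega_jt+a^{2j}\sin\omega_jt\big)\Big],\tag{2}$$

where $a=(a^0,\dots,a^{2n})\in\mathbb R^D$ and $D=p(2n+1)$. The $\omega_j$ are any fixed distinct positive frequencies, so they may be harmonics or lie in a narrow band. From $K$ such measurements we obtain, with high probability,

$$\mathrm{Err}\le Ce^{-cL},\qquad L=\min\Big\{K^{1/(n+p)},\ \frac{\ln\eta}{\ln r}\Big\},\tag{3}$$

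and we prove a lower bound $ce^{-CL}$ for every method. For $\eta=0$ the second entry of the minimum is infinite. The exponent is $1/(n+p)$ although the measured response depends on $D>n+p$ variables. Thus hiding the state costs nothing in the rate.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $n,p,\mathcal X,U,M,\rho,\lambda,\gamma$ and the frequencies, which are taken as known. The results are theoretical, and we report no simulations.

## II. Nonlinear Modelling

Since $\mathcal X$ is convex, (A2) makes any two trajectories with the same drive converge exponentially. Each drive therefore has a unique trajectory $x[u]$ that lies in $\mathcal X$ for all time, and $y_g[u]=h(x[u](0),u(0))$. Differentiating a solution with respect to an amplitude factor, and using (A2), gives

$$\sup|x[\zeta u]-x[\zeta'u]|\le C|\zeta-\zeta'|\sup|u|,\qquad \zeta,\zeta'\in[0,1].\tag{4}$$

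For a holomorphic map $w$ with $w(0)=0$, let $T_jw$ be its Taylor polynomial of degree $j$, and put

$$\|w\|_s=s^{-1}\sup_{|z|<s}|w(z)|.$$

This is nondecreasing in $s$ by the Schwarz lemma. Its logarithm is convex in $\ln s$ by the three circles theorem, applied on complex lines through the origin. By Cauchy's estimate, the homogeneous part of degree $i$ has $\|\cdot\|_s$-norm at most $(s/s')^{i-1}\|w\|_{s'}$. Hence

$$\|w-T_jw\|_s\le2(s/s')^j\|w\|_{s'},\qquad s\le s'/2.\tag{5}$$

Call a system *canonical* if $h(x,0)=x_1$ and $f_i(x,0)=x_{i+1}$ for $i<n$. We reach this form by taking the undriven output and its first $n-1$ derivatives as coordinates. The Jacobian of this change at the origin is the observability matrix. Under (A3), even with $\gamma/2$ in place of $\gamma$, its inverse is bounded by $C$. The change is therefore biholomorphic on a neighbourhood of fixed size.

Let $\mathcal L$ be the compact set of linear systems with entries bounded by $M/\rho$ and with $\|e^{At}\|\le Me^{-\lambda t}$. Let $\mathcal L_\gamma$ be the closed subset satisfying (A3). Let $\mathcal B$ be the convex set of real canonical power series $G=\sum_{\nu\ne0}G_\nu z^\nu$ in $z=(x,u)$ with

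$$|G_\nu|\le M_1\rho_1^{-\deg z^\nu}.$$

We fix $M_1$ and $\rho_1$ so that $\mathcal B$ contains the canonical forms of all systems in $\mathcal L_{\gamma/2}$, and of all devices admissible with $\gamma/2$.

**Lemma 1.** *Let $g$ satisfy (A1) and (A2), or be the canonical form of a device admissible with $\gamma/2$. There are constants $s_0,\delta,\theta\in(0,\frac12)$ with the following property. If $s\le s_0$, $\|G-g\|_s<\delta$, and $u$ is a complex input with $\sup|u|<\theta s$, then the system $G$ has exactly one trajectory on $\mathbb R$ with $\sup|x|\le s/2$. This trajectory and its output $y_G[u]$ are holomorphic in $(G,u)$, and $|y_G[u]|\le Cs$.*

*Proof.* Write $G=(f_G,h_G)$. Bounded trajectories are the fixed points of

$$x\mapsto\int_{-\infty}^te^{A(t-\tau)}\,[f_G(x,u)-Ax](\tau)\,d\tau,$$

where $\|e^{At}\|\le Ce^{-\lambda t}$. On $|z|\le s/2$, Cauchy's estimate gives $\|\partial_xf_G-A\|\le C(\delta+s_0)$ and $|f_G(0,u)|\le C|u|$. For small $\delta,s_0,\theta$, the map is a contraction of the ball $\sup|x|\le s/2$. Its iterates are holomorphic in $(G,u)$ and converge uniformly. Finally, $|h_G|\le Cs$ on this ball. ∎

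We take $\theta$ so small that, by (4), this trajectory is the device's own steady state when $G=g$ and $u$ is real. We take $\delta$ so small that the linear part of $G$ is stable. We also decrease $s_0$ until $\|G-T_1G\|_{s_0}\le\delta/8$ on $\mathcal B$.

Until Sec. II D we assume $r\le r_0$, where $r_0$ is a constant that will be lowered finitely many times. Replacing a larger $r$ by $r_0$ changes $L$ by at most a constant factor. Put $\sigma=r/\theta<s_0/2$. Unless stated otherwise, the local device $g$ is now written in canonical form. For $G\in\mathcal B$, separating the linear terms shows that

$$\|G-g\|_\sigma\le\delta/4\quad\Longrightarrow\quad\|G-g\|_{s_0}\le\delta/2.\tag{6}$$

Let $X_G(a)$ and $Y_G(a)$ be the state and output at time zero under the drive (2), with $a$ complex. We have $\sup|u^a|\le|a|$. Lemma 1 and Cauchy's estimate in the variable $G$ bound the first two derivatives with respect to $G$:

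$$\|Y'_G\Delta\|_{\theta s}\le C\|\Delta\|_s,\qquad \|Y''_G(\Delta,\tilde\Delta)\|_{\theta s}\le C\|\Delta\|_s\|\tilde\Delta\|_s,\tag{7}$$

whenever $s\le s_0$ and $\|G-g\|_s\le\delta/2$.

A time shift acts on (2) by $a\mapsto e^{St}a$, where $S$ has imaginary spectrum. With $\mathcal S=(Sa)\cdot\nabla_a$, uniqueness in Lemma 1 gives the invariance equation of Isidori and Byrnes [14],

$$\mathcal SX_G=f_G(X_G,u^a(0)).\tag{8}$$

The operator $\mathcal S-\partial_xf_G(0)$ is invertible on homogeneous polynomials of each degree. So (8) can be solved degree by degree, and $T_jY_G$ depends only on $T_jG$.

### A. Constructing Local Models

We first show that the response to (2) controls every change in the state equations, with a constant independent of the amplitude. This is a quantitative counterpart of the uniqueness of minimal realisations [15]. The first step of the proof is the classical linear argument for sufficiently rich inputs [16].

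**Lemma 2.** *There is a constant $c_1\in(0,1)$ such that every $\Delta=(\Delta_f,\Delta_h)\in\mathcal B-\mathcal B$ satisfies*

$$\|\Delta\|_{c_1r}\le C\|Y'_g\Delta\|_r.$$

*Proof.* Let $v_j$ be the $j$-th derivative of $u^a$ at time zero, and put $\Psi(a)=(X_g(a),v_0,\dots,v_n)$. We claim that $d\Psi(0)$ is onto.

Let $\chi$ be the characteristic polynomial of $A$. It has no imaginary roots, so $u=\chi(d/dt)w$ is a bijection of the signals (2). The linearised steady state is

$$\operatorname{adj}(d/dt-A)Bw=\sum_{j<n}N_jBw^{(j)},$$

where $N_j$ is a monic polynomial in $A$ of degree $n-1-j$. The values $w(0),\dots,w^{(2n)}(0)$ can be chosen freely, by Vandermonde's determinant. Since $(A,B)$ is controllable by (A3), the first $n$ of them can produce any state. The others then produce any $v_0,\dots,v_n$, because $v_j$ equals $w^{(n+j)}(0)$ plus lower derivatives. This proves the claim.

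The linear parts range over a compact set. The inverse function theorem therefore gives a right inverse of $\Psi$ on a polydisc of fixed radius. It is real at real points and has size at most $C$ times that of its argument.

Next define

$$\mathcal D=f(x,v_0)\cdot\partial_x+\sum_{j<n}v_{j+1}\cdot\partial_{v_j},\qquad \mathcal O=(h,\mathcal Dh,\dots,\mathcal D^{n-1}h).$$

By (8), $\mathcal S(w\circ\Psi)=(\mathcal Dw)\circ\Psi$ for every function $w$ of $(x,v_0,\dots,v_{n-1})$. In particular,

$$(Y_g,\mathcal SY_g,\dots,\mathcal S^{n-1}Y_g)=\mathcal O\circ\Psi.\tag{9}$$

Let a prime denote differentiation along $g+\tau\Delta$ at $\tau=0$. All these systems are canonical, so $\mathcal O(x,0)=x$ and $\mathcal O'(x,0)=0$. On a fixed polydisc we can therefore define

$$\Theta=-\mathcal O_x^{-1}\mathcal O',\qquad\text{with }\Theta(x,0)=0.$$

Put $\varepsilon=\|Y'_g\Delta\|_r$. Each estimate below holds on a polydisc of radius $cr$, with $c$ decreased a bounded number of times. By Cauchy's estimate, a partial derivative costs a factor $C/r$. The operators $\mathcal S$ and $\mathcal D$ cost only a factor $C$, since their coefficients vanish at the origin.

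Differentiating (9) gives $X'-\Theta\circ\Psi=O(r\varepsilon)$. Differentiating (8) gives $\mathcal SX'=f_xX'+\Delta_f$. Hence the function

$$R=\Delta_f+f_x\Theta-\mathcal D\Theta$$

satisfies $R\circ\Psi=(\mathcal S-f_x)(X'-\Theta\circ\Psi)=O(r\varepsilon)$. Using the right inverse of $\Psi$, we get $R=O(r\varepsilon)$ as a function of the independent variables $x,v_0,\dots,v_n$.

For $1\le j\le n$,

$$R_{v_j}=(f_x-\mathcal D)\Theta_{v_j}-\Theta_{v_{j-1}}.$$

The left side is $O(\varepsilon)$, and $\Theta_{v_n}=0$. Downward induction gives $\Theta_{v_j}=O(\varepsilon)$ for every $j$. Integrating from $v=0$ gives $\Theta=O(r\varepsilon)$. Therefore both $\Delta_f=R-f_x\Theta+\mathcal D\Theta$ and $\Delta_h=-h_x\Theta$ are $O(r\varepsilon)$. ∎

Lemma 2 uses the whole response surface, and it controls $\Delta$ only on a smaller polydisc than the experiment explores. We now remove both defects, at the price of an exponent $3/4$. Let $d\ge1$ satisfy

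$$P:=(2n+1)\binom{d+q}{q}\le\frac K{100},\qquad\eta\le r^{d+1}.\tag{10}$$

Draw $a_1,\dots,a_K$ independently and uniformly from $(-r,r)^D$. Write $|w|_K=r^{-1}\max_k|w(a_k)|$.

**Lemma 3.** *For each admissible device, the following hold together with probability at least $1-e^{-K/20}$. Every real linear form $w$ satisfies $\|w\|_r\le C|w|_K$, and every $\Delta\in\mathcal B-\mathcal B$ satisfies*

$$\|\Delta\|_\sigma\le C\big(|Y'_g\Delta|_K+r^d\big)^{3/4}.\tag{11}$$

*Proof.* Let $V_1$ be the space of real linear forms in $a$. For $2\le j\le d$, let $V_j$ be the real span of the polynomials $T_jY'_g\Delta$. These depend linearly on $T_j\Delta$ alone, so every $V_j$ has dimension at most $P$.

We use the $\epsilon$-net theorem with $\epsilon=\frac12$ [17]. It concerns a family of sets that cuts out at most $\Pi$ subsets of any $2K$ points. The probability that $K$ random points miss some member of measure greater than $\frac12$ is at most $2\Pi\,2^{-K/4}$.

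Apply this to the sets $\{|w|>r\}$, $w\in V_j$. On $2K$ points, such a set is determined by $4K$ affine inequalities in at most $P$ unknowns. Sauer's lemma gives

$$\Pi\le(4eK/P)^P\le(400e)^{K/100}.$$

The failure probability, summed over $j$, is at most $2de^{-K/10}\le e^{-K/20}$.

Outside this event, $|w|_K\le1$ implies $|w|\le r$ on at least half of the cube. By the Remez inequality of Brudnyi and Ganzburg [18], a polynomial of degree $j$ bounded by $r$ on half of a convex body in $\mathbb R^D$ is bounded by $(8D)^jr$ on the whole body. Bernstein's inequality in each variable extends the bound to the complex polydisc, with a further factor $(1+\sqrt2)^{Dj}$. Thus

$$\|w\|_r\le C^j|w|_K,\qquad w\in V_j,\quad1\le j\le d.\tag{12}$$

The case $j=1$ is the first assertion.

Now let $w=Y'_g\Delta$ and $\varepsilon=|w|_K+r^d$. Since $\|\Delta\|_{s_0}\le C$, we may assume $\varepsilon<1$. Choose $j\in[1,d]$ with $r^j\le\varepsilon<r^{j-1}$. By (5) and (7), $\|w-T_jw\|_r\le(Cr)^j$. So (12) gives $\|w\|_r\le C_1^j\varepsilon$ for a constant $C_1\ge1$.

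If $r_0\le C_1^{-8}$, then $C_1^{j-1}\le\varepsilon^{-1/8}$. Lemma 2 now yields $\|\Delta\|_{c_1r}\le C\varepsilon^{7/8}$. The three circles theorem gives

$$\|\Delta\|_\sigma\le\|\Delta\|_{c_1r}^{\,t}\,\|\Delta\|_{s_0}^{1-t},\qquad t=\frac{\ln(s_0/\sigma)}{\ln(s_0/c_1r)}.$$

For small $r_0$ we have $t\ge6/7$, and (11) follows. ∎

We also need a starting model. The linear part supplies it.

**Lemma 4.** *For each $\varepsilon_1>0$ there is $\varepsilon_2>0$, independent of $r$, with the following property. If $\ell\in\mathcal L_\gamma$, $\tilde\ell\in\mathcal L$ and $\|Y_\ell-Y_{\tilde\ell}\|_r\le\varepsilon_2$, then $\tilde\ell\in\mathcal L_{\gamma/2}$, and the two canonical forms differ by at most $\varepsilon_1$ in norm.*

*Proof.* The norm of a linear map does not depend on the radius. By compactness and continuity, it is enough to treat $Y_\ell=Y_{\tilde\ell}$. In that case the transfer functions agree at the $2n+1$ points $0,\pm i\omega_j$. Each entry of their difference has a numerator of degree at most $2n$, so it vanishes identically. The Hankel matrices are then equal, both systems are minimal, and their canonical forms coincide. ∎

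### B. Constructing Transportable Models

A local model accepts any waveform, provided that it is small. We reach large drives and remote bias points by feeding attenuated copies of the drive to several copies of the local model and combining the outputs. Varying the amplitude is a classical way to separate Volterra orders [19]. Extrapolation after a conformal map is also standard; see [11,20] for the conditioning of analytic continuation.

**Lemma 5.** *Fix $b\in(0,1]$. For each $m\ge1$ there are $\zeta_1,\dots,\zeta_m\in(0,b]$ and real weights $\beta_j$, with $\sum|\beta_j|\le C_2^m$, such that*

$$\Big|y_g[u]-\sum_{j=1}^m\beta_j\,y_g[\zeta_ju]\Big|\le Ce^{-cm}$$

*for every drive and every device satisfying (A1) and (A2). The constants may depend on $b$.*

*Proof.* Work in the original coordinates. Fix $\zeta_0\in[0,1]$ and put $x_0=x[\zeta_0u]$. For complex $\zeta$, seek a trajectory $x_0+\xi$ with

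$$\xi(t)=\int_{-\infty}^t\Phi(t,\tau)\big[f(x_0+\xi,\zeta u)-f(x_0,\zeta_0u)-f_x(x_0,\zeta_0u)\xi\big]\,d\tau.$$

The bracket is $O(|\zeta-\zeta_0|)$ at $\xi=0$. Its derivative in $\xi$ is $O(|\xi|+|\zeta-\zeta_0|)$. By (A2), there is a constant $\kappa$ such that the right side is a contraction of a fixed small ball whenever $|\zeta-\zeta_0|<\kappa$. The fixed point is holomorphic in $\zeta$.

After decreasing $\kappa$, (4) shows that $x_0+\xi=x[\zeta u]$ for real $\zeta\in[0,1]$ in this disc. The local extensions therefore agree where they overlap. So $\zeta\mapsto y_g[\zeta u]$ is holomorphic, and bounded by $M$, within distance $\kappa$ of $[0,1]$.

Inside this region take a lens-shaped neighbourhood of $[0,1]$, symmetric about the real axis. Map it conformally onto the unit disc by $Z$, with $Z(0)=0$ and $Z'(0)>0$. Put

$$z_*=Z(1),\qquad b'=\min\{Z(b),(1-z_*)/3\},\qquad\zeta_j=Z^{-1}(jb'/m).$$

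Let the $\beta_j$ be the values at $z_*$ of the Lagrange basis polynomials for the nodes $jb'/m$. Hermite's remainder formula on $|z|=1-b'$ bounds the interpolation error by $C[z_*/(1-2b')]^m$, and $z_*<1-2b'$. Finally,

$$\sum_j|\beta_j|\le\sum_j\frac{(m/b')^{m-1}}{(j-1)!\,(m-j)!}\le(2e/b')^m.\qquad∎$$

Put $s_1=s_0/2$, and fix $b$ with $b\max_U|u|<\theta s_1$. Let $m$ be the largest integer with $C_2^{m-1}\le2^{d/4}$.

To put a local model $G$ into radial basis form, let $\phi(z)=\exp(-z\cdot z/2)$ and $\tau=2^{-d}$, and define

$$Q=T_d(G/\phi),\qquad\hat G(z)=\phi(z)\,Q\Big(\frac{e^{\tau z_1}-1}{\tau},\dots,\frac{e^{\tau z_q}-1}{\tau}\Big).$$

Each function $\phi(z)e^{\tau\nu\cdot z}$ is a multiple of $\phi(z-\tau\nu)$. So $\hat G$ is a Gaussian radial basis function with at most $\binom{d+q}{q}\le K$ centres, and $\hat G(0)=0$. The transportable model is

$$\hat y[u]=\sum_{j=1}^m\beta_j\,y_{\hat G}[\zeta_ju].\tag{13}$$

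**Lemma 6.** *Let $G\in\mathcal B$ satisfy $\|G-g\|_\sigma\le Cr^{d/2}$. If $d$ is at least a constant $d_0$, then (13) is defined for every drive and has $\mathrm{Err}\le Ce^{-cd}$. The same holds with $G$ in place of $\hat G$.*

*Proof.* Apply the three circles theorem at the radii $\sigma<s_1<s_0$. The exponent of the inner norm is $\ln2/\ln(s_0/\sigma)\ge\ln2/\ln(1/r)$. Hence $\|G-g\|_{s_1}\le C2^{-d/2}$.

By (5), $\|G-\phi Q\|_{s_1}\le C2^{-d}$. Summing homogeneous parts shows that $Q$ and its gradient are bounded on $|z|\le3s_0/4$, uniformly in $d$. On $|z|<s_1$, the substitution in $\hat G$ moves the argument of $Q$ by at most $\tau s_1^2$. Therefore $\|\hat G-g\|_{s_1}\le C2^{-d/2}$ as well. For $d\ge d_0$, both distances are at most $\delta/2$.

Lemma 1 at radius $s_1$, with Cauchy's estimate in $G$, now gives

$$|y_{\hat G}[\zeta_ju]-y_g[\zeta_ju]|\le C2^{-d/2},$$

and likewise for $G$. By Lemma 5, $\mathrm{Err}\le C\,C_2^m2^{-d/2}+Ce^{-cm}\le Ce^{-cd}$. ∎

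### C. New methodology

Let $d$ be the largest integer satisfying (10). If there is none, or if $d<d_0$, return the zero model. Otherwise proceed as follows.

1. Draw $a_1,\dots,a_K$ uniformly from $(-r,r)^D$. Record one steady-state output sample $y_k$ under each drive $u^{a_k}$.

2. From a fixed finite net of $\mathcal L_\gamma$, select the system $\tilde\ell$ that minimises $\max_k|Y_{\tilde\ell}(a_k)-y_k|$. Let $g_0$ be its canonical form. The net does not depend on $K$, $\eta$ or $r$.

3. For $\lceil2\log_2(d\log_2(1/r))\rceil$ steps, let $g_{l+1}$ be a polynomial $G\in\mathcal B$ of degree at most $d$ that minimises
$$\max_k\Big|T_d\big[Y_{g_l}+Y'_{g_l}(G-g_l)\big](a_k)-y_k\Big|.\tag{14}$$

4. Insert the last iterate into (13).

Each problem (14) is a linear programme with $O(K)$ variables and constraints. Its coefficients come from (8) in a number of arithmetic operations polynomial in $K$, for fixed $n$ and $p$. The iteration is the minimax Gauss–Newton method of Osborne and Watson [21]. As in Moser's method [22], quadratic convergence overcomes the loss in the linear estimate. This is why the exponent in (11) must exceed $\frac12$.

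**Theorem 1.** *For each admissible device, the following hold with probability at least $1-e^{-K/20}$, for all measurement errors of size at most $\eta$.*

*(a) The methodology returns a model with $\mathrm{Err}\le Ce^{-cL}$.*

*(b) When the measurements of step 1 are taken, the same bound holds for every $n$-state model that satisfies (A1) and (A2) and reproduces them to within $r^{d+1}$.*

Part (b) makes no assumption on how the model was fitted. It applies equally to radial basis, neural and physics-based state equations.

*Proof.* If the zero model is returned, then $L\le C$, and the bounds are trivial because outputs are bounded by $M$. Otherwise $d\ge cL-C$, and we work on the event of Lemma 3. Put $e_l=\|g_l-g\|_\sigma$.

*One step.* Suppose that $e_l\le\delta/4$. By (6), (7) and Lemma 1, the bracket in (14) has $\|\cdot\|_{\theta s_0}$-norm at most $C$ for all $G\in\mathcal B$. By (5), removing $T_d$ changes it by at most $(Cr)^d$ in $\|\cdot\|_r$.

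The objective depends on $G$ only through $T_dG$, and $T_dg\in\mathcal B$. So $g_{l+1}$ does at least as well as $g$. By Taylor's theorem, (7) and (10), the objective at $G=g$ is at most $r[Ce_l^2+(Cr)^d]$. Subtracting the two residuals gives

$$|Y'_{g_l}(g_{l+1}-g)|_K\le Ce_l^2+(Cr)^d.$$

By (7), replacing $Y'_{g_l}$ with $Y'_g$ adds at most $Ce_le_{l+1}$. For small $r_0$ we have $(Cr)^d\le r^{2d/3}$. Then (11) gives

$$e_{l+1}\le C\big(e_l^2+e_le_{l+1}+r^{2d/3}\big)^{3/4}.$$

If the middle term is the largest, this implies $e_{l+1}\le Ce_l^3$. In every case, therefore,

$$e_{l+1}\le C_*\max\{e_l^{3/2},\,r^{d/2}\},\tag{15}$$

for a constant $C_*\ge1$. Fix $e_*=\min\{\delta/4,1/(2C_*^2)\}$, and require $C_*r_0^{1/2}\le e_*$.

*The start.* Let $\ell\in\mathcal L_\gamma$ be the linear part of the device. By (5), $\|Y_g-Y_\ell\|_r\le Cr$, and by (10), $\eta\le r^2$. Choose the net so that its responses approximate all those of $\mathcal L_\gamma$ to within $\varepsilon_3$. The selected system then satisfies $|Y_{\tilde\ell}-Y_\ell|_K\le\varepsilon_3+Cr$. By Lemma 3,

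$$\|Y_{\tilde\ell}-Y_\ell\|_r\le C(\varepsilon_3+r).$$

Apply Lemma 4 with $\varepsilon_1=e_*/2$. For small constants $\varepsilon_3$ and $r_0$, it gives $e_0\le e_*/2+C\sigma\le e_*$.

*Convergence.* Induction in (15) shows that $e_l\le e_*$ and

$$C_*^2e_l\le\max\big\{2^{-(3/2)^l},\,C_*^3r^{d/2}\big\}.$$

After the stated number of steps, $e_l\le Cr^{d/2}$. Lemma 6 proves (a).

*Other models.* Let $G$ be as in (b), so that $|Y_G-Y_g|_K\le2r^d$. Apply Lemma 1 about $G$ itself, together with (5) and Lemma 3. This shows that the linear parts of $Y_G$ and $Y_g$ differ by at most $Cr$. By Lemma 4, $G$ is admissible with $\gamma/2$, and its canonical form lies in $\mathcal B$ with $e_G:=\|G-g\|_\sigma\le e_*$.

Taylor's theorem gives $|Y'_g(G-g)|_K\le2r^d+Ce_G^2$. By (11),

$$e_G\le C_*\max\{e_G^{3/2},\,r^{d/2}\},$$

provided that $C_*$ was chosen large enough at the outset. Since $C_*e_G^{1/2}<1$, we get $e_G\le C_*r^{d/2}$. The sum $\sum_j\beta_jy_G[\zeta_ju]$ is within $Ce^{-cd}$ of $y_g[u]$ by Lemma 6. It is within $Ce^{-cd}$ of $y_G[u]$ by Lemma 5. This proves (b). ∎

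### D. Limits of Transportability

Let $E^*(K,\eta,r)$ be the infimum of the errors that a procedure can guarantee, with probability at least $9/10$, for every admissible device and all permitted measurement errors. The procedure may be randomised. It may choose $K$ arbitrary drives with $\sup|u|\le r$ adaptively, and it may return any kind of model.

**Theorem 2.** *Suppose that some admissible device has $|h|\le M/2$ on the neighbourhood in (A1). Then, for all $K\ge1$, $0\le\eta\le\frac12$ and $0<r\le\frac12$,*

$$ce^{-CL}\le E^*(K,\eta,r)\le Ce^{-cL}.$$

*Proof.* The upper bound is Theorem 1. Either the zero model is returned and the bound is certain, or $K\ge100$ and the probability exceeds $9/10$.

For the lower bound, use the original coordinates of the given device. Let $\Lambda\ge1$ bound $|z|$ on the neighbourhood in (A1). The device stays admissible if we add to $h$ a real polynomial $w$ with no constant or linear terms and with $|w|\le M/2$ there.

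*Noise.* The argument follows that for one variable [11]. For $\eta>0$, take

$$w=\pm\mu(u_1/\Lambda)^k,\qquad\mu=\min\{1,M/2\},\qquad k=\max\{2,\lceil\ln\eta/\ln r\rceil\}.$$

On every permitted drive $|w|\le r^k\le\eta$, so the two devices can return identical data. At a bias with $u_1=1$, their outputs differ by $2\mu\Lambda^{-k}$. Hence $E^*\ge c\exp(-C\ln\eta/\ln r)$.

*Number of measurements.* We use Bakhvalov's averaging argument [23], with exact data. Let $W$ be spanned by the monomials in $z$ of degrees $2,\dots,k$. Take $k$ least with $N=\dim W\ge2K$, so that $k\le CK^{1/q}$. Write $|w|_2$ for the Euclidean norm of the coefficients. Draw $w$ uniformly from the sphere

$$|w|_2=R_0:=M/(2\Lambda^k\sqrt N).$$

By the first step in the proof of Lemma 2, the steady-state values $(x[u](0),u(0))$ fill a real cube of fixed size about the origin. The inequalities of Bernstein and Cauchy then show that adding any $w\in W$ changes some response by at least $C^{-k}|w|_2$.

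Each measurement reveals one linear functional of $w$. Condition on the procedure's random choices. By Gram–Schmidt, we may assume that the $K$ functionals are orthonormal, granting a new functional whenever a redundant one is chosen. Write $w=w_\parallel+w_\perp$ for the revealed and unrevealed parts.

By rotation invariance and induction on the measurements, $w_\perp$ is uniform on a sphere given the data. Its length has the same law as if $K$ fixed coordinates had been revealed. Since $N-K\ge K$, we have $|w_\perp|_2\ge R_0/\sqrt2$ with probability at least $\frac12$.

Given the data, the devices $w_\parallel\pm w_\perp$ are equally likely. Any model errs by at least $C^{-k}|w_\perp|_2$ on one of them. So the error is at least $C^{-k}R_0/\sqrt2$ with probability at least $\frac14$, and this remains true for some fixed $w$. Hence $E^*\ge c\exp(-CK^{1/q})$. The larger of the two lower bounds gives the theorem. ∎

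With exact data, accuracy $\varepsilon$ therefore needs of order $(\ln(1/\varepsilon))^{n+p}$ measurements, and this many suffice. With unlimited data, the best error is a power $\eta^\alpha$, with $\alpha$ of order $1/\ln(1/r)$.

The training class cannot be cut down to fewer fixed tones, or replaced by AM signals. Part (a) below is the familiar linear obstruction.

**Proposition 3.** *For suitable constants in (A1)–(A3), there are two admissible devices with different behaviour whose steady-state responses agree, at every bias, on each of the following classes:*

*(a) all signals made of $n-1$ given frequencies;*

*(b) all AM signals $V(1+\mu\sin(\omega t+\varphi_1))\sin(\Omega t+\varphi_2)$, if $n\ge7$;*

*(c) the AM signals with $V,\mu,\omega,\Omega$ fixed, as in [1], if $n\ge3$.*

*Proof.* Start from a stable minimal linear device that responds only to $u_1$, with transfer function $N_0/\chi$.

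For (a), $N_0$ and $\chi$ are coprime. So there are real polynomials $P_1,P_2$ of degree less than $n$ with

$$P_1\chi-N_0P_2=s\prod_{j<n}(s^2+\omega_j^2).$$

For small $\tau\ne0$, the function $(N_0+\tau P_1)/(\chi+\tau P_2)$ is stable and has order $n$. It differs from $N_0/\chi$, but agrees with it at $0$ and at the given frequencies.

For (b), the $n+1$ coordinates of $(x[u](0),u_1(0))$ are rational functions of seven parameters: the bias, $V,\mu,\omega,\Omega$ and the two quantities $\tan(\varphi_i/2)$. If $n\ge7$, they satisfy a nonzero polynomial relation $w=0$, which extends to all phases by continuity. Adding $\tau u_1^2w$ to $h$ leaves the linear part and every AM response unchanged. It changes some other response, because the steady states fill a cube.

For (c), the same argument applies with three parameters. ∎

## III. Conclusion

We have given a methodology whose models are provably transportable across both bias and signal class, which answers the question left open in [1] for admissible devices. AM data cannot achieve this in general. Small signals with $n$ fixed tones about one bias point can. They attain the same order of accuracy as the best adaptive experiment of equal amplitude, jointly in the number of measurements, the noise level and the amplitude.

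The result has three limitations. It assumes that the order $n$ is known and that the small-signal model is minimal at one bias point. The constants are not optimised, and they may be poor when the frequencies are close together or $\gamma$ is small. The amplification of noise in (3) is substantial, although Theorem 2 shows that it is unavoidable for small drives. Whether the same law holds without (A3) remains open.
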